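\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\r{\mathfrak r}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\def\e{\varepsilon}
\def\Lotimes{\otimes^{\mathrm L}}
\def\RGamma{{\mathrm R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codepth}{codepth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
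\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Auslander-Reiten principle for arbitrary supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $R$ is a commutative Noetherian ring and $\D$ is its unbounded
derived category.

For a subset $W$ of $\Spec R$, let $\L_W\subseteq\D$ consist of the complexes
with small support in $W$, and let $\gamma_W$ be the right adjoint of the
inclusion $\L_W\hookrightarrow\D$. Every localizing subcategory of $\D$ is of
this form \cite{N}. When $W$ is specialization-closed, $\gamma_W$ is the local
cohomology functor $\RGamma_W$. Consider the following two statements, in which
$I$ is any bounded complex of injective modules with $I^i=0$ for $i>n$.

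\medskip
\noindent{\bf (AR)} If $\sigma_{\leqq-1}X\in\L_W$, then $\gamma_WI\to I$ induces
isomorphisms
\[
\Ext^i_R(X,\gamma_WI)\cong\Ext^i_R(X,I)\qquad\text{for all } i>n.
\]

\noindent{\bf (LD)} If $X\in\D^-_{fg}(R)$, then
$\RHom_R(X,\gamma_WI)\cong\gamma_W\RHom_R(X,I)$.
\medskip

For specialization-closed $W$, statement (LD) is Foxby's form of local duality
\cite{F}, and (AR) is the {\it AR principle} of Ono and Yoshino
\cite[Theorem 2.3]{OY}, from which they derived Auslander-Reiten duality.
They asked whether both statements hold for every $W$ \cite[Question 2.5]{OY}.
Nakamura and Yoshino \cite[Theorems 4.1 and 4.6]{NY} proved both when
$\dim W<\infty$, where $\dim W$ is the supremum of the lengths of chains in $W$.
In that case $\gamma_WI$ is bounded, and they observed that $\gamma_W$ can
destroy boundedness when $\dim W=\infty$.

Our aim is to answer the question in the remaining case. We attach to $W$ an
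invariant $\delta(W)$, see Definition \ref{delta}. It is zero when $W$ is
specialization-closed, and it never exceeds $\dim W$. So the following theorem,
proved in \S2, contains both earlier versions of the AR principle.

\begin{thmA}[Theorem \ref{AR} and Corollary \ref{rings}]
If $\delta(W)<\infty$, then {\rm(AR)} holds. In particular, {\rm(AR)} holds for
every subset $W$ of $\Spec R$, whatever the Krull dimension of $R$, if $R$ is
quasi-excellent, or is essentially of finite type over a regular ring, or has a
singular locus of finite dimension.
\end{thmA}

In \S3 we show that the question has a negative answer in general, and we
determine the rings for which its second half has a positive one.

\begin{thmB}[Theorems \ref{counter} and \ref{LD}]\ 
\begin{enumerate}
\item There are a Noetherian ring $R$, a subset $W$ of $\Spec R$, an injective
module $I$ and a cyclic module $X$ with $\Ext^i_R(X,\gamma_WI)\ne0$ for all
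$i\geqq3$. Thus {\rm(AR)} is false without some hypothesis.
\item {\rm(LD)} holds for every subset $W$ of $\Spec R$ if and only if
$\dim R<\infty$.
\end{enumerate}
\end{thmB}

The application given in \cite{OY} is a freeness criterion related to the
Auslander-Reiten conjecture:

\medskip
\noindent{\bf (ARC)} A finitely generated $R$-module $M$ with
$\Ext^i_R(M,M\oplus R)=0$ for all $i>0$ is projective.
\medskip

After work of Huneke and Leuschke \cite{HL}, Araya \cite{A}, Sadeghi and
Takahashi \cite{ST}, and Kimura, Otake and Takahashi \cite{KOT}, Kimura \cite{K}
proved (ARC) for all normal rings. In dimension $d$ he needs $\Ext^j_R(M,M)=0$
for $1\leqq j\leqq d-1$ and $\Ext^i_R(M,R)=0$ for $1\leqq i\leqq2d+1$. The bound
$2d+1$ goes back to \cite{HL}. Recently Lyle \cite{Ly} settled the case of graded
modules over reduced positively graded Gorenstein algebras, and a counterexample
over a noncommutative Artin algebra was announced in \cite{O}.

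In \S4 we construct a self-extension with nonzero trace in local cohomology. It
replaces Auslander-Reiten duality over an arbitrary local ring of depth at least
two. In \S5 we use it to find the optimal range of vanishing, and we pass from
normal to seminormal rings.

\begin{thmC}[Theorems \ref{range} and \ref{semi}, Example \ref{sharp}]
Let $M$ be a finitely generated $R$-module.
\begin{enumerate}
\item Let $d=\dim R<\infty$, and assume that $\pd M_\p<\infty$ whenever
$\depth R_\p\leqq1$. If $\Ext^j_R(M,M)=0$ for $1\leqq j\leqq d-1$ and
$\Ext^i_R(M,R)=0$ for $1\leqq i\leqq2d$, then $M$ is projective. For each
$d\geqq2$ neither bound can be lowered, even over Cohen-Macaulay normal domains.
\item {\rm(ARC)} holds for every seminormal ring.
\end{enumerate}
\end{thmC}

We do not claim that $\delta(W)<\infty$ is necessary for (AR), and we do not
settle (ARC) for all commutative rings.

\section{AR principle for arbitrary supports}

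We recall some standard facts; see \cite{N} and \cite[\S2]{NY}. The small support
$\supp Y$ is the set of primes $\p$ with $\kappa(\p)\Lotimes_RY\ne0$. The
localizing subcategory $\L_W$ is generated by the $\kappa(\p)$ with $\p\in W$.
Hence $Y\in\L_W^\perp$ if and only if $\RHom_R(\kappa(\p),Y)=0$ for all $\p\in W$.
Each $Y\in\D$ lies in a triangle
\[
\gamma_WY\longrightarrow Y\longrightarrow\lambda_WY\longrightarrow\gamma_WY[1],
\]
which is characterized by $\gamma_WY\in\L_W$ and $\lambda_WY\in\L_W^\perp$.
If $V$ is specialization-closed, then $\supp\RGamma_VY=V\cap\supp Y$. A complex
whose cohomology modules are $\p$-local and $\p$-torsion lies in $\L_{\{\p\}}$.

For any $X$, the category $\L_W$ is stable under $X\Lotimes_R-$, and $\L_W^\perp$
is stable under $\RHom_R(X,-)$. So there is a natural morphism
\begin{equation}\label{comp}
\gamma_W\RHom_R(X,Y)\cong\gamma_W\RHom_R(X,\gamma_WY)\longrightarrow
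\RHom_R(X,\gamma_WY).
\end{equation}
It is an isomorphism exactly when its target lies in $\L_W$, for instance when
$X$ is perfect. We write $\sigma_{\leqq n}$ and $\sigma_{>n}$ for the
cohomological truncations, and $E(\p)$ for the injective hull of $R/\p$.

\begin{definition}\label{delta}
Put $\codepth R_\p=\edim R_\p-\depth R_\p$, where $\edim$ is the embedding
dimension. Let $W(\p)$ be the set of primes $\q\in W$ such that $\q\subseteq\p$
and $R_\q$ is not regular. We define
\[
\delta(W)=\sup_{\p\notin W}\ \min\{\dim W(\p),\ \codepth R_\p\},
\]
with the conventions $\dim\emptyset=0=\sup\emptyset$.
\end{definition}

If $W$ is specialization-closed, then $W(\p)=\emptyset$ for all $\p\notin W$, so
$\delta(W)=0$. Here is our main result.

\begin{theorem}\label{AR}
Let $W$ be a subset of $\Spec R$ with $\delta(W)<\infty$. Let $I$ be a bounded
complex of injective modules with $I^i=0$ for $i>n$, and let $X\in\D$ satisfy
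$\sigma_{\leqq-1}X\in\L_W$. Then $\gamma_WI\to I$ induces an isomorphism
\[
\sigma_{>n}\RHom_R(X,\gamma_WI)\cong\sigma_{>n}\RHom_R(X,I).
\]
\end{theorem}

The point is to bound the injective dimension of the unbounded complex
$\gamma_WI$. We need two lemmas, both valid for all $W$.

\begin{lemma}\label{bar}
Let $N$ be a finitely generated module and $I$ an injective module.
\begin{enumerate}
\item $H^i(\gamma_W\Hom_R(N,I))=0$ for $i>0$.
\item If $\dim(W\cap\Spec R_\p)\leqq c$ for all $\p\in\Ass I$, then
$H^i(\gamma_W\Hom_R(N,I))=0$ for $i<-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $G_\p=\Gamma_\p\Hom_R(R_\p,-)$ is right adjoint to the inclusion
of the $\p$-local $\p$-torsion modules. It preserves injectives and commutes with
$\Hom_R(N,-)$. The family $(G_\p)_{\p\in W}$ is right adjoint to the direct sum
functor, so $G=\bigoplus_{\p\in W}G_\p$ is a comonad. Its augmented bar complex
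\[
Z=(\cdots\to G^3I\to G^2I\to GI\to I\to0)
\]
consists of injective modules, and $G_\p Z$ is contractible for each $\p\in W$
\cite[8.6.10]{W}.

For $J$ injective, $\Hom_R(N,J)$ is cotorsion, that is,
$\Ext^1_R(F,\Hom_R(N,J))=0$ for all flat $F$. Every acyclic complex of cotorsion
modules has cotorsion cycles \cite[Theorem 1.3]{BCE}. Applying this to the cone of
a K-injective resolution with injective terms, we see that $\RHom_R(R_\p,-)$ is
computed termwise on any complex of cotorsion modules. Hence
\[
\RHom_R(R_\p,\Hom_R(N,Z))\cong\Hom_R(N,\Hom_R(R_\p,Z)).
\]
Each term on the right has the form $\Hom_R(N,J)$ with $J$ injective. Such a
module is $\Gamma_\p$-acyclic, as one sees from the injective resolution obtained
by applying $\Hom_R(-,J)$ to a resolution of $N$ by finite free modules. Since
$\Gamma_\p$ has finite cohomological dimension, we get
\[
\RGamma_\p\RHom_R(R_\p,\Hom_R(N,Z))\cong\Hom_R(N,G_\p Z)\cong0
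\qquad(\p\in W).
\]
Therefore $\Hom_R(N,Z)\in\L_W^\perp$. The complex
\[
\cdots\to\Hom_R(N,G^2I)\to\Hom_R(N,GI)\to0,
\]
placed in degrees $\leqq0$, is bounded above with terms in $\L_W$, so it lies in
$\L_W$. Thus it is $\gamma_W\Hom_R(N,I)$.

(2) Put $Y=\Hom_R(N,I)$, $U=\bigcup_{\p\in\Ass I}\Spec R_\p$ and $W_0=W\cap U$.
Both $Y$ and $\gamma_{W_0}Y$ have small support in $U$. If
$\q\in W\setminus W_0$, then $V(\q)\cap U=\emptyset$, so
$\RGamma_\q\lambda_{W_0}Y=0$. Hence $\lambda_{W_0}Y\in\L_W^\perp$ and
$\gamma_WY\cong\gamma_{W_0}Y$. As $\dim W_0\leqq c$, the functor $\gamma_{W_0}$
takes modules to complexes with cohomology in degrees $\geqq-c$
\cite[Corollary 3.15]{NY}.
\end{proof}

\begin{lemma}\label{restrict}
Let $S\to R$ be a surjective homomorphism from a commutative ring $S$, not
necessarily Noetherian. If a morphism $u:Y\to Y'$ in $\D$ becomes zero in $D(S)$,
then $\gamma_W(u)$ becomes zero in $D(S)$.
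\end{lemma}

\begin{proof}
The cohomology modules of $R\Lotimes_S\kappa(\p)$ are modules over
$R\otimes_S\kappa(\p)=\kappa(\p)$, so this complex lies in $\L_{\{\p\}}$. Since
$R\Lotimes_S-$ preserves triangles and direct sums, it maps $\L_W$ into $\L_W$.
Consequently
\[
\Hom_{D(S)}(\gamma_WY,\lambda_WY'[-1])\cong
\Hom_\D(R\Lotimes_S\gamma_WY,\lambda_WY'[-1])=0 .
\]
So $\Hom_{D(S)}(\gamma_WY,\gamma_WY')\to\Hom_{D(S)}(\gamma_WY,Y')$ is injective.
It sends $\gamma_W(u)$ to a morphism that factors through $u$, hence to zero.
\end{proof}

We shall also use the following theorem of Avramov, Iyengar and Lipman
\cite[Theorem 1.1]{AIL}: every finitely generated module $N$ over a Noetherian
ring $R$ satisfies
\begin{equation}\label{rfd}
\sup\{\depth R_\p-\depth N_\p\mid\p\in\Spec R\}<\infty .
\end{equation}

\begin{proposition}\label{key}
Assume $\delta(W)<\infty$. If $N$ is a finitely generated module and $I$ is an
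injective module, then $\RHom_R(N,\gamma_WI)\cong\gamma_W\Hom_R(N,I)$.
\end{proposition}

\begin{proof}
Put $c=\delta(W)$. Let $F$ be a resolution of $N$ by finite free modules, with
syzygies $\Omega^mN$.

{\it Step 1.} The free loci of the $\Omega^mN$ form an ascending chain of open
sets, which stabilizes. So $V=\{\p\mid\pd N_\p=\infty\}$ is closed, say
$V=V(f_1,\dots,f_r)$, and $N[1/f_j]$ is perfect over $R[1/f_j]$. We have
$\RGamma_V\gamma_WI\cong\gamma_{W\cap V}I$. The cone of
$\gamma_{W\cap V}I\to\gamma_WI$ is finitely built from the complexes
$(\gamma_WI)[1/f]$, where $f$ is a nonempty product of the $f_j$. For these,
\[
\RHom_R(N,(\gamma_WI)[1/f])\cong
\RHom_{R[1/f]}(N[1/f],R[1/f])\Lotimes_R\gamma_WI\in\L_W .
\]
By (\ref{comp}) it therefore suffices to treat $W\cap V$ in place of $W$. The
primes in $V$ are singular, and no prime outside $V$ contains a prime in $V$. So
after this replacement every prime $\p$ satisfies one of the conditions
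\[
\text{(a) }\p\in W,\qquad
\text{(b) }\dim(W\cap\Spec R_\p)\leqq c,\qquad
\text{(c) }\codepth R_\p\leqq c.
\]
Splitting $I$ into three summands, we may assume that all primes in $\Ass I$
satisfy the same condition.

{\it Step 2.} For $m\geqq2$ let $P_m$ be the subcomplex $F_{m-1}\to\cdots\to F_0$
of $F$, and put
\[
Y_m=\Hom_R(P_m,I),\qquad C_m=Y_m/\Hom_R(N,I).
\]
These form inverse systems of complexes. The only cohomology of $C_m$ is
$\Hom_R(\Omega^mN,I)$, in degree $m-1$. We claim that for each $i$ the system
$\{H^i(\gamma_WC_m)\}_m$ is pro-zero, that is, for each $m$ the transition map
from the $(m+s)$th term is zero for large $s$.

In case (a) we have $\gamma_WC_m\cong C_m$. In case (b) the cohomology of
$\gamma_WC_m$ lies in degrees $\geqq m-1-c$, by Lemma \ref{bar}(2). In both cases
$H^i(\gamma_WC_m)=0$ for large $m$.

In case (c), use (\ref{rfd}) and the depth lemma to choose $\rho\geqq0$ with
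$\depth(\Omega^mN)_\p\geqq\depth R_\p-\rho$ for all $m$ and $\p$. For
$\p\in\Ass I$ choose a surjection $Q_\p\to\widehat{R_\p}$ from a complete regular
local ring of dimension $\edim R_\p$. By the Auslander-Buchsbaum formula,
$\Omega^mN\otimes_R\widehat{R_\p}$ has projective dimension at most $c+\rho$ over
$Q_\p$. So its Matlis dual $A_m=\Hom_R(\Omega^mN,E(\p))$ has injective dimension
at most $c+\rho$ over $Q_\p$.

Fix $s>c+\rho$, and write $I$ as a direct sum of modules $E(\p)$. The transition
map $u:C_{m+s}\to C_m$ is then a direct sum of maps of complexes over the rings
$\widehat{R_\p}$. In $D(Q_\p)$ such a summand is an element of
$\Ext^s_{Q_\p}(A_{m+s},A_m)=0$. Now form the fibre product
\[
S=R\times_{\prod_\p\widehat{R_\p}}\prod_\p Q_\p\qquad(\p\in\Ass I).
\]
The projection $S\to R$ is surjective, and $S\to R\to\widehat{R_\p}$ factors
through $Q_\p$. Hence every summand of $u$ is zero in $D(S)$, and so is $u$. By
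Lemma \ref{restrict}, $\gamma_W(u)$ is zero on cohomology. This proves the claim.

{\it Step 3.} By the claim, the maps
$H^i(\gamma_W\Hom_R(N,I))\to H^i(\gamma_WY_m)$ have pro-zero kernels and
cokernels. So the system $\{H^i(\gamma_WY_m)\}_m$ has limit
$H^i(\gamma_W\Hom_R(N,I))$, and its $\varprojlim^1$ vanishes. Since $P_m$ is
perfect, (\ref{comp}) identifies $\gamma_WY_m$ with $\Hom_R(P_m,\gamma_WI)$,
naturally in $m$. The Milnor sequence for
$\Hom_R(F,\gamma_WI)=\varprojlim\Hom_R(P_m,\gamma_WI)$ now shows that
(\ref{comp}) is an isomorphism for the pair $(N,I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AR}]
First let $I$ be an injective module, and let $J$ be a K-injective resolution of
$\gamma_WI$ with injective terms. By Proposition \ref{key} and Lemma \ref{bar}(1),
$H^i(\Hom_R(R/\mathfrak a,J))=0$ for all ideals $\mathfrak a$ and all $i>0$.
The case $\mathfrak a=0$ shows that $J^0\to J^1\to\cdots$ is an injective
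resolution of the module of $0$-cycles. That module is then injective by Baer's
criterion. So $J$ is homotopy equivalent to $\sigma_{\leqq0}J$. It follows that
$\Ext^i_R(X',\gamma_WI)=0$ for $i>0$ whenever $X'$ has no cohomology in negative
degrees.

Now let $I$ be as in the theorem. It is finitely built from the complexes
$I^j[-j]$ with $j\leqq n$. Hence $\Ext^i_R(\sigma_{>-1}X,Y)=0$ for $i>n$, both for
$Y=\gamma_WI$ and for $Y=I$. We finish as in \cite{OY}. For these $Y$ and $i>n$ we
get $\Ext^i_R(X,Y)\cong\Ext^i_R(\sigma_{\leqq-1}X,Y)$. On the right-hand sides
$\gamma_WI\to I$ induces an isomorphism, because $\sigma_{\leqq-1}X\in\L_W$.
\end{proof}

\begin{corollary}\label{rings}
The AR principle holds for every localizing subcategory of $\D$ in each of the
following cases.
\begin{enumerate}
\item The set of primes at which $R$ is not regular has finite dimension.
\item $R$ is essentially of finite type over a regular ring.
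\item For each prime $\q$, the regular locus of $R/\q$ contains a nonempty open
set. This is so if $R$ is quasi-excellent.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) is clear. In the other cases we show that $\codepth R_\p$ is bounded.

In case (2), $R$ is a quotient of a regular ring $Q$. If $\mathfrak P$ is the
preimage of $\p$, then $\codepth R_\p\leqq\depth Q_{\mathfrak P}-\depth R_\p$.
This is bounded by (\ref{rfd}) for the $Q$-module $R$.

In case (3), by Noetherian induction it suffices to bound the codepth on a
nonempty open subset of each $V(\q)$. Let $K$ be the Koszul complex on $\mu$
generators of $\q$. Choose $f\notin\q$ such that $(R/\q)[1/f]$ is regular and all
$H_i(K)[1/f]$ are free over it. Let $\p\in V(\q)$ with $f\notin\p$, and put
$e=\dim(R/\q)_\p$. Then $\edim R_\p\leqq e+\mu$. The modules $H_i(K)_\p$ have
depth at least $e$ and vanish for $i>\mu$, so
$\depth R_\p-\mu=\depth K_\p\geqq e-\mu$. Thus $\codepth R_\p\leqq\mu$.
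\end{proof}

\section{The case of infinite Krull dimension}

The two theorems of this section answer \cite[Question 2.5]{OY} in the negative.

\begin{theorem}\label{counter}
There is a Noetherian ring $R$ with a unique minimal prime $\q$ such that, for
\[
W=\Spec R\setminus(\{\q\}\cup\Max R)\quad\text{and}\quad
I=\bigoplus_{\m\in\Max R}E(\m),
\]
we have $\Ext^i_R(R/\q,\gamma_WI)\ne0$ for all $i\geqq3$.
\end{theorem}

This contradicts (AR) with $n=0$, since $\sigma_{\leqq-1}(R/\q)=0$ and
$\Ext^i_R(R/\q,I)=0$ for $i>0$.

\begin{theorem}\label{LD}
Statement {\rm(LD)} holds for all subsets $W$ of $\Spec R$ if and only if
$\dim R<\infty$.
\end{theorem}

Both proofs rest on one computation.

\begin{lemma}\label{lambda}
Let $\q$ be a prime, and let $\{\m_j\}$ be a family of distinct maximal ideals
that properly contain $\q$. Put
\begin{gather*}
V=V(\q)\setminus\{\q\},\qquad W=V\setminus\Max R,\qquad
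I=\textstyle\bigoplus_jE(\m_j),\\
D_j=\RHom_R(\RGamma_{\m_j}R,E(\m_j)),\qquad P=\textstyle\prod_jD_j .
\end{gather*}
Then $\lambda_WI\cong\RGamma_VP$.
\end{lemma}

\begin{proof}
The natural maps $E(\m_j)\to D_j$ give a triangle $C\to I\to P\to C[1]$. Let $K$
be the Koszul complex on generators of a maximal ideal $\m$. The functor
$K\otimes_R-$ commutes with sums and products. It kills $E(\m_j)$ and $D_j$ if
$\m\ne\m_j$, and it makes $E(\m_j)\to D_j$ an isomorphism if $\m=\m_j$. So
$K\otimes_RC=0$, and $\supp C$ contains no maximal ideal. Therefore the triangle
\[
\RGamma_VC\to I\to\RGamma_VP\to\RGamma_VC[1]
\]
has its first term in $\L_W$. For $\p\in W$ we have
$\kappa(\p)\Lotimes_R\RGamma_{\m_j}R=0$ for all $j$, whence
$\RHom_R(\kappa(\p),\RGamma_VP)\cong\RHom_R(\kappa(\p),P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $k$ be a field and $\Lambda=k[\e]/(\e^2)$. We first build, for each
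$n\geqq2$, a flat $\Lambda$-algebra whose first local cohomology is not flat.

The ring $Q=\Lambda[x_1,\dots,x_n]$ is Gorenstein. By Auslander and Buchweitz
\cite[Theorem 1.1]{AB}, the module $k=Q/(\e,x)$ embeds in a finitely generated
module $C$ of finite projective dimension such that $C/k$ is maximal
Cohen-Macaulay. Then $C$ has finite flat dimension over $\Lambda$, so it is
$\Lambda$-flat. Moreover $H^0_{(x)}(C)=k$, and $H^i_{(x)}(C)=0$ for $0<i<n$. Write
$C=(Qy_1\oplus\cdots\oplus Qy_r)/L$, and define
\[
A_n=Q\oplus L\oplus(y_1,\dots,y_r)^2\ \subseteq\ S_n=Q[y_1,\dots,y_r].
\]
This subring contains $Q[y_1^2,\dots,y_r^2]$, so it is of finite type over
$\Lambda$. Since $S_n/A_n=C$ is $\Lambda$-flat, $A_n$ is $\Lambda$-flat and
$A_n/\e A_n$ embeds in $k[x,y]$. In particular $A_n/\e A_n$ is geometrically
integral.

Let $\n_n=A_n\cap(\e,x,y)S_n$, a maximal ideal with residue field $k$. The ideal
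$L\oplus(y)^2$ kills $C$, so $H^i_{\n_n}(C)=H^i_{(x)}(C)$. The module
$H^i_{\n_n}(S_n)$ is zero for $i\ne n+r$ and is $\Lambda$-free for $i=n+r$. The
long exact sequence gives:
\begin{enumerate}
\item[(i)] $H^1_{\n_n}(A_n)\cong k$, and $H^i_{\n_n}(A_n)=0$ for $i=0$ and
$2\leqq i\leqq n$;
\item[(ii)] for every $i$, the kernel and cokernel of
$H^i_{\n_n}(A_n)\to H^i_{\n_n}(S_n)$ are killed by $y_1^2$.
\end{enumerate}

Let $T$ be the tensor product over $\Lambda$ of all the $A_n$, and let $R$ be
obtained from $T$ by inverting the elements outside the union of the primes
$\n_nT$. Put $\q=\e R$ and $\m_n=\n_nR$. The ring $R/\q$ is the result of
Hochster's construction applied to the geometrically integral affine
$k$-algebras $A_n/\e A_n$ and their rational points. By \cite[Proposition 1]{H} it
is a Noetherian domain, its maximal ideals are the $\m_n/\q$, and each nonzero
element lies in only finitely many of them. Since $\e^2=0$, the ring $R$ is
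Noetherian too, and $\bigcap_n\m_n=\q$. Also, $R$ is flat over $\Lambda$ and over
each $A_n$. So $R_\q$ is a self-injective Artinian ring of length two with maximal
ideal $(\e)$. An $R_\q$-module is free if and only if the kernel and the image of
$\e$ on it coincide.

We apply Lemma \ref{lambda} to $\q$ and the $\m_n$. By flat base change,
\[
H^{-i}(D_n)\cong\Hom_R(H^i_{\n_n}(A_n)\otimes_{A_n}R,\,E(\m_n)).
\]
By (i), $H^{-1}(D_n)\cong R/\m_n$, and $H^{-i}(D_n)=0$ for $i\leqq0$ and
$2\leqq i\leqq n$. By (ii), and since $y_1^2\notin\q$, we may replace
$H^i_{\n_n}(A_n)$ by $H^i_{\n_n}(S_n)$ after localizing at $\q$. Exact $\e$-linear
functors preserve the equality of the kernel and the image of $\e$. Hence every
$H^{-i}(D_n)_\q$ is free over $R_\q$.

For fixed $i\geqq2$ only finitely many $H^{-i}(D_n)$ are nonzero. So
$Y=\sigma_{\leqq-2}P_\q$ has free cohomology. Thus $Y$ is isomorphic to the
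product of its shifted cohomology modules, and these are injective. It follows
that $\Ext^i_{R_\q}(\kappa(\q),Y)=0$ for $i\geqq-1$. The only other cohomology of
$P_\q$ is
\[
H=H^{-1}(P_\q)=\Big(\prod_nR/\m_n\Big)_\q .
\]
It is killed by $\e$. It is nonzero, because $(1,1,\dots)$ has annihilator $\q$.
From the triangle $Y\to P_\q\to H[1]\to Y[1]$ we obtain
\[
\Ext^i_R(R/\q,P_\q)\cong\Ext^{i+1}_{R_\q}(\kappa(\q),H)\ne0\qquad(i\geqq0).
\]
On the other hand, for $i>0$ we have $\Ext^i_R(R/\q,I)=0$ and
\[
\Ext^i_R(R/\q,P)\cong\prod_n\Hom_R(H^{-i}_{\m_n}(R/\q),E(\m_n))=0 .
\]
Since $V=\Spec R\setminus\{\q\}$, Lemma \ref{lambda} gives a triangle
$\lambda_WI\to P\to P_\q\to\lambda_WI[1]$. We conclude that for $i\geqq1$
\[
\Ext^{i+2}_R(R/\q,\gamma_WI)\cong\Ext^{i+1}_R(R/\q,\lambda_WI)\cong
\Ext^i_R(R/\q,P_\q)\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LD}]
The ``if'' part is \cite[Theorem 4.1]{NY}. Suppose $\dim R=\infty$, and let $\q$ be
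maximal among the primes with $\dim R/\q=\infty$. Choose maximal ideals
$\m_j\supseteq\q$ such that the numbers $e_j=\dim(R/\q)_{\m_j}$ are at least $3$
and strictly increasing. Then $\bigcap_j\m_j=\q$. Indeed, an element $f\notin\q$
lying in all $\m_j$ would give $\dim R/(\q,f)=\infty$, against the choice of $\q$.
Take $V$, $W$ and $I$ as in Lemma \ref{lambda}.

Choose a prime $\r$ with $\q\subsetneq\r\subseteq\m_j$ and
$\dim(R/\r)_{\m_j}=e_j-1$. Since $R/\r\in\L_V$, Lemma \ref{lambda} for the single
ideal $\m_j$ and Grothendieck's non-vanishing theorem give
\[
\Ext_R^{1-e_j}(R/\r,\lambda_WE(\m_j))\cong
\Hom_R(H^{e_j-1}_{\m_j}(R/\r),E(\m_j))\ne0 .
\]
Hence $\Ext^{2-e_j}_R(R/\r,\gamma_WE(\m_j))\ne0$. So there is a nonzero element
$z_j\in H^{-s_j}(\gamma_WE(\m_j))$ for some $s_j\geqq e_j-2$. Elements outside
$\m_j$ act invertibly on $\gamma_WE(\m_j)$, so the annihilator of $z_j$ lies in
$\m_j$.

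Put $X=\bigoplus_jR[s_j]$. As $s_j\to\infty$, we have $X\in\D^-_{fg}(R)$. The
element $(z_j)$ of $H^0(\RHom_R(X,\gamma_WI))=\prod_jH^{-s_j}(\gamma_WI)$ has
annihilator contained in $\q$, so it survives localization at $\q$. But every
object of $\L_W$ localizes to zero at $\q$. Thus $\RHom_R(X,\gamma_WI)\notin\L_W$,
and (LD) fails.
\end{proof}

\begin{remark}
For bounded $X\in\D_{fg}(R)$, the isomorphism in (LD) does hold whenever
$\delta(W)<\infty$. This follows from Proposition \ref{key} by d\'evissage.
\end{remark}

\section{The case of isolated non-perfect locus}

In this section $(R,\m,k)$ is a local ring of depth $t$. The letters $M$ and $N$
denote finitely generated modules, and syzygies are taken in minimal free
resolutions.

Over a Gorenstein ring, Auslander-Reiten duality turns the identity of a nonfree
maximal Cohen-Macaulay module that is free on the punctured spectrum into a
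nonzero self-extension of degree $t-1$. This is the basis of \cite{A} and of
\cite[\S5]{OY}. We construct such an extension directly. Huneke and Leuschke
\cite{HL} also argue with a trace, but here the rank need not be invertible.

\begin{theorem}\label{residue}
Let $t\geqq2$. Assume that $\pd N_\p<\infty$ for all $\p\ne\m$, that
$\depth N\geqq t$, and that $\depth\Omega N=t$. If $\Ext^t_R(N,R)=0$, then
$\Ext^{t-1}_R(N,N)\ne0$.
\end{theorem}

\begin{proof}
Write $\lambda=\lambda_{\{\m\}}$ and $H=H^t_\m(R)\cong H^{t-1}(\lambda R)$. Let
$Y$ be a finitely generated module of depth at least $t$. The isomorphism
$\RGamma_\m\RHom_R(N,Y)\cong\RHom_R(N,\RGamma_\m Y)$ of \cite[Proposition 6.1]{F}
yields an exact sequence
\begin{multline*}
\Ext^{t-1}_R(N,Y)\to H^{t-1}(\lambda\RHom_R(N,Y))\\
\xrightarrow{\ \theta_Y\ }\Hom_R(N,H^t_\m(Y))\to\Ext^t_R(N,Y),
\end{multline*}
natural in $N$ and $Y$. By hypothesis $\theta_R$ is surjective. It suffices to
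show that $\theta_N$ is not injective.

The morphism $\RHom_R(N,R)\Lotimes_RN\to\RHom_R(N,N)$ is an isomorphism on the
punctured spectrum, so $\lambda$ inverts it. Composing the inverse with
evaluation, we obtain a trace map
\[
\tr:H^{t-1}(\lambda\RHom_R(N,N))\longrightarrow H .
\]
Let $\mu:R\to N$ be a homomorphism. The composite of
$1\otimes\mu:\RHom_R(N,R)\to\RHom_R(N,R)\Lotimes_RN$ with evaluation is
$\RHom_R(\mu,R)$. By naturality of $\theta$, we get
\begin{equation}\label{trace}
\tr(\mu_*\alpha)=\theta_R(\alpha)(\mu(1))
\qquad\text{for }\alpha\in H^{t-1}(\lambda\RHom_R(N,R)).
\end{equation}

Let $u_1,\dots,u_b$ be minimal generators of $N$, and let $\mu_i:R\to N$ send $1$
to $u_i$. Since $\depth N\geqq t$, there is an exact sequence
\[
0\to H^t_\m(\Omega N)\to H^b\to H^t_\m(N).
\]
Its first module is nonzero and $\m$-torsion. Choose a nonzero socle element
$(z_1,\dots,z_b)$ in it, say with $z_1\ne0$. Let $\varphi:N\to k$ send $u_1$ to
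$1$ and the other $u_i$ to $0$. Define $\psi_i:N\to H$ by
$\psi_i(x)=\varphi(x)z_i$, choose $\alpha_i$ with $\theta_R(\alpha_i)=\psi_i$, and
put $\alpha=\sum_i(\mu_i)_*\alpha_i$. For $x\in N$ we have
\[
\theta_N(\alpha)(x)=\varphi(x)\sum_iH^t_\m(\mu_i)(z_i)=0 .
\]
But (\ref{trace}) gives $\tr(\alpha)=\sum_i\psi_i(u_i)=z_1\ne0$. So $\alpha$ is a
nonzero element of the kernel of $\theta_N$.
\end{proof}

We record two elementary facts, valid for any $t$. Both come from the sequences
$0\to\Omega^{a+1}M\to F_a\to\Omega^aM\to0$. First, for $j\geqq1$ and $a\geqq0$:
\begin{equation}\label{shift}
\begin{minipage}{0.85\textwidth}
If $\Ext^i_R(M,R)=0$ for $j<i\leqq j+a$, then $\Ext^j_R(M,M)$ maps onto
$\Ext^{j+a}_R(M,\Omega^aM)\cong\Ext^j_R(\Omega^aM,\Omega^aM)$. This map is
bijective if also $\Ext^j_R(M,R)=0$.
\end{minipage}
\end{equation}
Second:
\begin{equation}\label{drop}
\text{If }\Omega^aM\ne0\text{ and }\depth\Omega^aM>t,\text{ then }
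\depth\Omega^{a+1}M=t.
\end{equation}

\begin{corollary}\label{window}
Let $t\geqq2$, and assume that $\pd M_\p<\infty$ for all $\p\ne\m$. Put
$s_0=\max\{t-\depth M,0\}$. Let $s=s_0$ if $R$ is Cohen-Macaulay, and $s=s_0+1$
otherwise. If
\[
\Ext^{t-1}_R(M,M)=0\quad\text{and}\quad
\Ext^i_R(M,R)=0\ \text{ for }t\leqq i\leqq t+s,
\]
then $\pd M<\infty$.
\end{corollary}

\begin{proof}
Suppose $\pd M=\infty$. For $a\geqq s_0$ the module $\Omega^aM$ is nonzero of depth
at least $t$, and of depth exactly $t$ if $R$ is Cohen-Macaulay. Together with
(\ref{drop}), this gives an $a$ with $s_0\leqq a\leqq s$ and
$\depth\Omega^{a+1}M=t$. Put $N=\Omega^aM$. Then
$\Ext^t_R(N,R)=\Ext^{t+a}_R(M,R)=0$, and $\Ext^{t-1}_R(N,N)=0$ by (\ref{shift}).
This contradicts Theorem \ref{residue}.
\end{proof}

\begin{remark}
Let $R$ be Cohen-Macaulay of dimension $d\geqq2$, and let $M$ be a maximal
Cohen-Macaulay module that is free on the punctured spectrum. Then $M$ is free as
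soon as the two modules $\Ext^{d-1}_R(M,M)$ and $\Ext^d_R(M,R)$ vanish. For
Gorenstein $R$ this is Araya's theorem \cite{A}. Applying it first at the primes
of height $d-1$ and then at $\m$ recovers the freeness criterion in the
introduction of \cite{OY}.
\end{remark}

\section{An application to the Auslander-Reiten conjecture}

Let $M$ be a finitely generated $R$-module. The next theorem improves
\cite[Theorem 1.1(3)]{K}. Its condition on primes of depth at most one is
automatic if $R$ is normal.

\begin{theorem}\label{range}
Let $d=\dim R<\infty$, and assume that $\pd M_\p<\infty$ whenever
$\depth R_\p\leqq1$. If $\Ext^j_R(M,M)=0$ for $1\leqq j\leqq d-1$ and
$\Ext^i_R(M,R)=0$ for $1\leqq i\leqq2d$, then $M$ is projective.
\end{theorem}

\begin{proof}
Suppose that $\p$ is minimal with $\pd M_\p=\infty$, and put
$t=\depth R_\p\geqq2$. Take $s$ as in Corollary \ref{window} for $M_\p$. If $R_\p$
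is Cohen-Macaulay, then $t+s\leqq2t\leqq2d$. If not, then $t\leqq d-1$ and
$t+s\leqq2t+1<2d$. In both cases the corollary gives a contradiction. So
$\pd M_\p\leqq d$ for all $\p$. A nonzero finite module of projective dimension
$h<\infty$ over a local ring has nonzero $\Ext^h$ into the ring. Hence every
$M_\p$ is free.
\end{proof}

\begin{example}\label{sharp}
Fix $d\geqq2$ and a field $k$. Let $R$ be the $v$th Veronese subring of
$k[x_1,\dots,x_d]$, localized at its graded maximal ideal $\m$. It is a
Cohen-Macaulay normal domain. For $0\leqq a<v$ let $L_a$ be the $R$-module given
by the forms of degree congruent to $a$ modulo $v$. It is maximal Cohen-Macaulay,
invertible on the punctured spectrum, and generated by the forms of degree $a$. In
particular $\pd L_1=\infty$. As in \S4, for finitely generated $X$ and maximal
Cohen-Macaulay $Y$ we have
\begin{equation}\label{low}
\Ext^i_R(X,Y)\cong H^i(\lambda_{\{\m\}}\RHom_R(X,Y))\qquad(i\leqq d-2).
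\end{equation}

(1) Take $v=d$. Then $R$ is Gorenstein, so $\Ext^i_R(L_1,R)=0$ for all $i>0$. By
(\ref{low}), $\Ext^j_R(L_1,L_1)\cong H^{j+1}_\m(R)=0$ for $1\leqq j\leqq d-2$. So
the bound $d-1$ in Theorem \ref{range} cannot be lowered.

(2) Take $v=d+1$. Then $\omega=L_1$ is the canonical module. The multiplication
$\omega\otimes_R\omega\to L_2$ is surjective, and it is bijective on the punctured
spectrum. Hence $H^j_\m(\omega\Lotimes_R\omega)\cong H^j_\m(L_2)=0$ for
$1\leqq j\leqq d-1$. Since
$\RHom_R(\omega,R)\cong\RHom_R(\omega\Lotimes_R\omega,\omega)$, local duality gives
\[
\Ext^i_R(\omega,R)=0\qquad(1\leqq i\leqq d-1).
\]
Write $(-)^*=\Hom_R(-,R)$, and let $P$ be a minimal free resolution of $\omega^*$.
The module $\omega$ is reflexive, and (\ref{low}) gives
$\Ext^i_R(\omega^*,R)\cong H^{i+1}_\m(\omega)=0$ for $1\leqq i\leqq d-2$. So we
have an exact sequence
\[
0\to\omega\to P_0^*\to\cdots\to P_{d-1}^*\to M\to0,
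\]
which defines $M$. It stays exact under $(-)^*$, so $\Ext^i_R(M,R)=0$ for
$1\leqq i\leqq d$. Also $\Ext^{d+i}_R(M,R)\cong\Ext^i_R(\omega,R)=0$ for
$1\leqq i\leqq d-1$. By (\ref{shift}),
$\Ext^j_R(M,M)\cong\Ext^j_R(\omega,\omega)=0$ for $1\leqq j\leqq d-1$. Yet
$\pd M=\infty$. So $2d$ cannot be replaced by $2d-1$.
\end{example}

Recall that $R$ is {\it seminormal} if it is reduced and contains every element
$x$ of its total quotient ring with $x^2,x^3\in R$. This property passes to
localizations. Normal rings are seminormal, and so are $F$-injective rings, which
are weakly normal \cite{DM}.

\begin{theorem}\label{semi}
{\rm(ARC)} holds for every seminormal ring. If $R$ is seminormal of finite
dimension $d$, it is enough to assume $\Ext^j_R(M,M)=0$ for
$1\leqq j\leqq\max\{d-1,2\}$ and $\Ext^i_R(M,R)=0$ for $1\leqq i\leqq\max\{2d,5\}$.
\end{theorem}

It remains to handle primes of depth one, which may have any height. If the ring
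$B$ in the proof below is not local, then the completion of $R$ is a fibre
product, and for fibre products (ARC) is due to Nasseh and Sather-Wagstaff
\cite{NS}. Our splitting argument is in the spirit of that case, and it treats
all $B$ at once.

\begin{proposition}\label{depthone}
Let $(R,\m,k)$ be a seminormal local ring of depth one. If $\Ext^j_R(M,M)=0$ for
$j=1,2$ and $\Ext^i_R(M,R)=0$ for $2\leqq i\leqq5$, then $\pd M<\infty$.
\end{proposition}

\begin{proof}
Suppose $\pd M=\infty$. Let $B=(R:\m)$ in the total quotient ring. Since $R$ is not
a discrete valuation ring, $\m$ is not invertible, so $\m B=\m$. Thus $B=(\m:\m)$
is a module-finite $R$-algebra. As $B/R\cong\Ext^1_R(k,R)\ne0$, the $k$-algebra
$\overline B=B/\m$ has dimension $e\geqq2$. If $x\in B$ and $x^2\in\m$, then
$x^3\in\m$, so $x\in R$ by seminormality, and then $x\in\m$. Hence $\overline B$
is reduced, that is, a product of fields.

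Let $F$ be the minimal free resolution of $M$. Put $Y=B\otimes_RF$, and let
$V=k\otimes_RF$. Then $V$ has zero differential and $V_i\ne0$ for all $i\geqq0$.
The exact sequence
\[
0\to F\to Y\to(\overline B/k)\otimes_kV\to0
\]
shows that for $i\geqq2$ the composite
$H_i(Y)\to\overline B\otimes_kV_i\to(\overline B/k)\otimes_kV_i$ is bijective. So
$H_i(Y)$ is identified with a $\overline B$-submodule $P_i$ of
$\overline B\otimes_kV_i$, and $\dim_kP_i=(e-1)\dim_kV_i$. As $\overline B$ is
semisimple, we can choose retractions onto the $P_i$. The composite
\[
\sigma_{\leqq-2}Y\to Y\to\overline B\otimes_kV\to\bigoplus_{i\geqq2}P_i[i]
\]
is then a quasi-isomorphism. So each $P_i[i]$ with $i\geqq2$ is a direct summand of
$Y$ in $D(B)$. Consequently, for any $B$-module $X$ and $i\geqq2$,
\begin{equation}\label{summand}
\Ext^1_B(P_i,X)\text{ is a direct summand of }
\Ext^{i+1}_B(Y,X)\cong\Ext^{i+1}_R(M,X).
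\end{equation}

By (\ref{drop}) there is an $a\in\{2,3\}$ such that $X=\Omega^aM$ has depth one.
Being the kernel of the $B$-linear map $\m F_{a-1}\to\m F_{a-2}$, it is a
$B$-module. The ideal $\m$ of $B$ has grade one on $X$, so
$\Ext^1_B(\overline B,X)\ne0$. Write $\overline B=K\times B'$, where $K$ is a field
with $\Ext^1_B(K,X)\ne0$.

By (\ref{shift}), $\Ext^{a+1}_R(M,X)=\Ext^{a+2}_R(M,X)=0$. So (\ref{summand})
forces $P_i\subseteq B'\otimes_kV_i$ for $i=a,a+1$. Comparing dimensions, we find
$K=k$, $B'\ne0$, and $P_i=B'\otimes_kV_i$ for these two values of $i$. Let $\n$ be
a maximal ideal of $B$ that corresponds to a factor of $B'$. For $i=a,a+1$ the
$i$-cycles of $Y_\n$ map onto $(Y_i/\m Y_i)_\n$. By Nakayama's lemma the
differential of $Y_\n$ vanishes on $(Y_a)_\n$ and on $(Y_{a+1})_\n$. Hence
$(P_a)_\n\cong H_a(Y)_\n=(Y_a)_\n$ is a nonzero free $B_\n$-module killed by $\m$.
This is impossible, because $\m$ contains a non-zerodivisor of $B$.
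\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
After localizing, it suffices to prove the second assertion. If $\depth R_\p=0$,
then $R_\p$ is a field, since $R$ is reduced. If $\depth R_\p=1$, then
$\pd M_\p<\infty$ by Proposition \ref{depthone}. Now Theorem \ref{range} applies.
\end{proof}

\end{document}
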